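\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cC}{{\cal C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Energy gap for magnetic solutions in the Weinberg-Salam model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static magnetic solutions of the bosonic Weinberg-Salam equations are studied
without any ansatz or symmetry assumption. We prove that at the physical
couplings every regular finite energy solution other than the vacuum has energy
$E>42.5\,m_W/g^2>8$ TeV, which is $89\%$ of the sphaleron energy.
Hence the conjectured non-monopole solutions with azimuthal magnetic flux and
energy near 1 TeV do not exist. We show as well that the infimum of the energy
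at a fixed non-zero azimuthal flux is zero and is not attained.
\end{abstract}
\maketitle

\section{Introduction}

Localized classical solutions of the electroweak theory are of interest for
collider searches because their masses are fixed by measured parameters.
The Cho-Maison monopole \cite{chomaison} is singular and has infinite energy.
The lightest known regular static solution is the sphaleron
\cite{DHN,manton83,KM,KKB}. Recent numerical studies give its energy as 9.1 TeV
at zero mixing angle and 9.0 TeV at the physical one \cite{MV,HKMR}.
Much lighter solutions, carrying a magnetic flux around a symmetry axis, have
been proposed on the basis of variational calculations. Pak, Zhang and Zou
estimated the energy of such a solution at 4--5 TeV in the $SU(2)$
Yang-Mills-Higgs theory \cite{PZZ}. In the full Weinberg-Salam model Bakry, Pak,
Zhang and Zou found trial configurations with energies 1.36 TeV and 0.98 TeV,
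and conjectured that exact solutions exist at this scale \cite{BPZZ}.

To decide this question one needs a lower bound which holds for all solutions.
Gap theorems of this kind are known in pure Yang-Mills theory \cite{BL}.
In four dimensions Gursky, Kelleher and Streets obtained a sharp one by combining
a Bochner formula with an improved Kato inequality and the Yamabe constant
\cite{GKS}, and we borrow the general plan of our argument from that work.
The closest result in three dimensions is due to Cheng, Fadel and Lara
\cite{CFL}. They proved that an energy gap exists in the $SU(2)$ theory with a
triplet Higgs field, with a constant which is not evaluated. We are not aware of
an explicit bound for the electroweak theory, where the Higgs field is a doublet
and no topological charge bounds the energy from below.

In this paper we prove that any regular static magnetic solution with finite
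non-zero energy satisfies $E>42.5\,m_W/g^2$, which is more than 8 TeV.
This disproves the conjecture of \cite{BPZZ} and, at the physical Higgs mass,
that of \cite{PZZ}. Together with the numerical value of the sphaleron energy it
places the lowest energy of a non-trivial static magnetic solution between 8.0
and 9.0 TeV. The proof is analytic, and all numbers in it are values of
elementary expressions.

\section{Field equations and integral identities}

We consider time independent fields on $\mathbb R^3$ with $\vec A_0=B_0=0$,
where $\vec A_\mu$ and $B_\mu$ are the $SU(2)$ and $U_Y(1)$ potentials.
A solution is called regular if it is smooth in some gauge. Apart from
finiteness of the energy, nothing is assumed about its behavior at infinity.
Space indices are $m,n,l=1,2,3$, and $a=1,2,3$ is the $SU(2)$ index.

Lengths are measured in units of $1/m_W$, the couplings are absorbed in the
potentials, and the Higgs doublet $\phi$ is normalized so that $\rho=|\phi|$
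equals one in the vacuum. We regard $\phi$ as a real four-vector with the scalar
product $\la\phi,\phi'\ra={\rm Re}\,\phi^\dagger\phi'$. The matrices
$I_a=-i\sigma^a$ and $I_0=-i$ are then antisymmetric and orthogonal, and for any
unit vector $e$ the four vectors $e,\,I_ae$ form an orthonormal basis.
We define
\be
D_m\phi=\partial_m\phi+\tfrac12(A^a_mI_a+B_mI_0)\phi,\qquad
\Psi_m=2D_m\phi,\qquad \eta=1-\rho^2,
\ee
and denote by $F^a_m=\frac12\epsilon_{mnl}F^a_{nl}$ and
$G_m=\frac12\epsilon_{mnl}G_{nl}$ the $SU(2)$ and $U_Y(1)$ magnetic fields.
The energy is
\be
E=\frac{m_W}{g^2}\,\cE,\qquad
\cE=\frac12\int d^3x\,\Big[|F|^2+\kappa|G|^2+|\Psi|^2+k^2\eta^2\Big],
\label{energy}
\ee
with $\kappa=g^2/g'^2$ and $k=m_H/m_W$. This is the functional used in
\cite{BPZZ}, where $\kappa=3.487$ and $k^2=2.418$. We allow the range
\be
2.3\le k^2\le2.5,\qquad \kappa\ge3.3 . \label{range}
\ee
The case $g'=0$ is covered as well. For it one omits the equation for $G$ and
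all terms below which contain $G$ or $J^0$. With $v=246.22$ GeV and
$m_W=80.39$ GeV the energy unit is $m_W/g^2=v^2/4m_W=188.5$ GeV.

Introduce the currents $J^A_m=\la\Psi_m,I_A\phi\ra$, $A=0,1,2,3$, and the matrix
$\Omega_m=F^a_mI_a+G_mI_0$. On doublets one has
$[D_n,D_l]=\frac12\epsilon_{nlm}\Omega_m$. The equations of motion and the
Bianchi identities then take the form
\begin{align}
(D\times F)^a&=-J^a, & D\cdot F&=0,\nn\\
\kappa\,\nabla\times G&=-J^0, & \nabla\cdot G&=0,\nn\\
D\times\Psi&=\Omega\phi, & D\cdot\Psi&=-k^2\eta\,\phi .\label{eom}
\end{align}
We write $|J|^2=J^a_mJ^a_m$. Since $\partial_m\eta=-\la\Psi_m,\phi\ra$, we have
\begin{align}
|J|^2+|\nabla\eta|^2&=\rho^2|\Psi|^2,\label{complete}\\
-\Delta\eta+k^2\rho^2\eta&=\tfrac12|\Psi|^2.\label{eta}
\end{align}

Let us check that a finite energy solution decays fast enough for integration by
parts. The arguments are of a standard type \cite{JT}. We denote the $L^p$ norm
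by $\|\cdot\|_p$ and drop the index for $p=2$. By (\ref{eta}) the function
$\max(-\eta,0)$ is subharmonic. It is square integrable, so the mean value
inequality on large balls shows that it vanishes. Thus $0\le\eta\le1$.
Let $\Xi$ be one of the fields $F,G,\Psi$. By (\ref{energy}) and (\ref{eom}) the
fields $\Xi$, $D\times\Xi$ and $D\cdot\Xi$ are square integrable. Take a smooth
compactly supported function $\chi$ which equals one on the unit ball, and put
$\chi_R(x)=\chi(x/R)$. Two integrations by parts show that the Bochner formula
\be
\|D\Xi\|^2=\|D\times\Xi\|^2+\|D\cdot\Xi\|^2+\int\la\Xi_n,[D_n,D_l]\Xi_l\ra
\label{bochner}
\ee
holds with $\Xi$ replaced by $\Xi_R=\chi_R\Xi$. The last term is at most a
constant times $(\|F\|+\|G\|)\|\Xi_R\|_4^2$. The Sobolev inequality for
$|\Xi_R|$ gives
$\|\Xi_R\|_4^2\le{\rm const}\,\|\Xi_R\|^{1/2}\|D\Xi_R\|^{3/2}$.
As $3/2<2$, the norm $\|D\Xi_R\|$ stays bounded when $R\to\infty$. Therefore
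$D\Xi\in L^2$, $\Xi\in L^2\cap L^6$, and (\ref{bochner}) holds for $\Xi$ itself.
It follows that all integrals below converge, and that the terms with
$\nabla\chi_R$ vanish in the limit in each integration by parts.

We will use the quadratic integrals
\begin{align}
M&=\|F\|^2, & M_0&=\kappa\|G\|^2, & P&=\|\Psi\|^2, & V&=k^2\|\eta\|^2,\nn\\
X_F&=\|\nabla|F|\|^2, & X_G&=\|\nabla|G|\|^2, &
X_\Psi&=\|\nabla|\Psi|\|^2, & X_\eta&=\|\nabla\eta\|^2,
\end{align}
together with $j=\|J\|^2$ and $j_0=\|J^0\|^2/\kappa$. With
$\Theta^A_m=\frac12\epsilon_{mnl}\la\Psi_n,I_A\Psi_l\ra$ we define the cubic
integrals
\be
T=\int F^a_m\Theta^a_m,\quad T_0=\int G_m\Theta^0_m,\quad
N=\int\eta|\Psi|^2,\quad L=\int\eta|F|^2,\quad \Gamma=k^2\int\eta^3 .
\ee

Three groups of identities connect these quantities. The first comes from the
stress tensor
\be
\Sigma_{mn}=\la\Psi_m,\Psi_n\ra-F^a_mF^a_n-\kappa G_mG_n
+\tfrac12\delta_{mn}\big(|F|^2+\kappa|G|^2-|\Psi|^2-k^2\eta^2\big),
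\label{stress}
\ee
which is integrable and is conserved by (\ref{eom}). Multiplying
$\partial_m\Sigma_{mn}=0$ by $x_l\chi_R$ and integrating one obtains the known
scaling identities $\int\Sigma_{ln}=0$ \cite{derrick,JT,manton08}. Their trace is
$M+M_0=P+3V$, so that
\be
\cE=P+2V=M+M_0-V=\tfrac25(M+M_0)+\tfrac35P+\tfrac45V,\qquad
M_0\le\tfrac32\cE . \label{virial}
\ee

The second group concerns the modulus of the Higgs field. Integrating
(\ref{complete}), and (\ref{eta}) multiplied by $\eta$, we find
\be
j=P-N-X_\eta,\qquad
k^{-2}\|D\cdot\Psi\|^2=k^2\int\rho^2\eta^2=V-\Gamma=\tfrac12N-X_\eta .
\label{higgsid}
\ee

For the third group we multiply the equation $(D\times\Psi)_m=\Omega_m\phi$ by
$F^a_mI_a\phi$ and integrate by parts. The covariant curl of $F^a_mI_a\phi$ is
$-J^a_mI_a\phi+\frac12\epsilon_{mnl}F^a_lI_a\Psi_n$. Doing the same with
$G_mI_0\phi$ we get
\be
\int\la\Omega_m\phi,F^a_mI_a\phi\ra=T-j,\qquad
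\int\la\Omega_m\phi,G_mI_0\phi\ra=T_0-j_0 .
\ee
The sum of these relations is
\be
\|D\times\Psi\|^2=T+T_0-j-j_0 . \label{sum}
\ee
In their difference the mixed term cancels, and the left hand side becomes
$\int\rho^2(|F|^2-|G|^2)$. Since $\rho\le1$, this gives
\be
M-\frac{M_0}{\kappa}+j-j_0\le T-T_0+L . \label{diff}
\ee
This inequality supplies a mass term for all three $SU(2)$ components in spite
of the massless photon. It does not use the direction $\phi/\rho$, so zeros of
the Higgs field cause no difficulty.

\section{A simple Abelian configuration}

It is instructive to see first why trial fields with azimuthal flux can have a
small energy. The flux in \cite{BPZZ} is that of the gauge invariant Abelian
projection of the $SU(2)$ field through a half plane bounded by the $x_3$-axis.
For a constant Higgs field $\phi=(1,0)^T$ the projected potential is simply
$A^3_m$. Let $s$ be the distance from the axis, and for $h>0$ put
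\be
B_m=0,\qquad A^a_m=\delta^{a3}\delta_{m3}\,u(s,x_3),\qquad
u=\frac{2\sqrt\pi}{h}\exp\Big(-\frac{s^2}{2}-\frac{x_3^2}{h^2}\Big).
\ee
This configuration is smooth and axially symmetric. Its magnetic field has only
the azimuthal component $-\partial_su$. The flux and the energy are
\be
\Phi_\varphi=\int dx_3\,u(0,x_3)=2\pi,\qquad
\cE=\frac12\int d^3x\,(1+s^2)u^2=\frac{(2\pi)^{5/2}}{2h}.
\ee
The energy tends to zero as $h\to\infty$, and any other flux is obtained by
rescaling $u$. A field of zero energy is a vacuum and has no flux. So among
regular axially symmetric fields with a given non-zero azimuthal flux the
infimum of the energy is zero, and there is no minimizer. A positive minimum
found in a restricted family of trial functions is a property of that family.

One can also exclude, at any energy, solutions whose full magnetic fields $F^a$
and $G$ are azimuthal. The identity $\int(\Sigma_{11}+\Sigma_{22})=0$ reads
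\be
\int\big(F^a_3F^a_3+\kappa G_3^2\big)=\int\big(|\Psi_3|^2+k^2\eta^2\big).
\ee
For azimuthal fields the left hand side vanishes, so $\eta=0$. Then $\Psi=0$ by
(\ref{eta}), and $\cE=0$ by (\ref{virial}). This does not yet settle the
conjecture of \cite{BPZZ}. There only the Abelian projections are required to be
azimuthal, and a solution could be a saddle point of the energy. These
possibilities are covered by the general bound of the next section.

\section{Energy bound for magnetic solutions}

We prove the following statement. {\it For couplings in the range (\ref{range}),
including $g'=0$, a regular solution of (\ref{eom}) with $0<\cE<\infty$ has}
\be
\cE>42.5 . \label{main}
\ee
We first bound the energy and the gradients of the fields by cubic integrals.
An interpolation inequality then shows that the cubic integrals cannot be so
large unless (\ref{main}) holds.

\subsection{Gradient estimates}

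We need two Kato inequalities,
\begin{align}
\tfrac32\big|\nabla|F|\big|^2&\le|DF|^2+|D\times F|^2,\nn\\
\tfrac54\big|\nabla|\Psi|\big|^2&\le|D\Psi|^2+\tfrac13|D\times\Psi|^2
+\tfrac12|D\cdot\Psi|^2 . \label{kato}
\end{align}
The first is due to Smith and Uhlenbeck \cite{SU}, and both are special cases of
a theorem of Cibotaru and Vieira \cite{CV}. The proof is short. The gradient of
$|\Xi|$ vanishes almost everywhere on the set $\Xi=0$. At any other point
choose the first axis along this gradient and put $b_{nl}=D_n\Xi_l$. Then
$|\nabla|\Xi||^2\le\sum_l|b_{1l}|^2$. For $\mu,\nu>0$ the Cauchy-Schwarz
inequality gives
\begin{align}
|b_{l1}|^2+\mu|b_{1l}-b_{l1}|^2&\ge\frac{\mu}{1+\mu}|b_{1l}|^2,\qquad l=2,3,\nn\\
|b_{22}|^2+|b_{33}|^2+\nu|b_{11}+b_{22}+b_{33}|^2&\ge\frac{\nu}{1+2\nu}|b_{11}|^2 .
\end{align}
We sum these three inequalities and add $\sum_l|b_{1l}|^2$ to both sides. For
$\Psi$ we take $\mu=1/3$, $\nu=1/2$. For the divergence free field $F$ we take
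$\mu=1$, $\nu\to\infty$. This proves (\ref{kato}).

The commutator term in (\ref{bochner}) is zero for $G$ and equals $T+T_0$ for
$\Psi$. For $F$ it is $-6\int\det F$, where $F^a_m$ is regarded as a $3\times3$
matrix. The inequality of arithmetic and geometric means for the singular values
gives $|\det F|\le|F|^3/(3\sqrt3)$. Integrating (\ref{kato}) and using
(\ref{higgsid}) and (\ref{sum}) we obtain
\begin{align}
\kappa X_G&\le j_0,\label{XG}\\
\tfrac32X_F&\le2j+\tfrac{2}{\sqrt3}\|F\|_3^3,\label{XF}\\
\tfrac54X_\Psi&\le\tfrac73(T+T_0)-\tfrac43(j+j_0)
+\tfrac32k^2\big(\tfrac12N-X_\eta\big).\label{XPsi}
\end{align}
Now add (\ref{XF}), (\ref{XPsi}) and (\ref{diff}) with the weights $6$, $12$ and
$6$, which are chosen to make the final constant large. The result is
\begin{align}
&9X_F+15X_\Psi+18k^2X_\eta+10j_0+10j+6M-\frac{6M_0}{\kappa}\nn\\
&\qquad\le4\sqrt3\|F\|_3^3+34T+22T_0+6L+9k^2N .
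\end{align}
By (\ref{virial}) and (\ref{higgsid}) we have $j=\cE-2V-N-X_\eta$,
$M=\cE+V-M_0$ and $V=\frac12N+\Gamma-X_\eta$. Hence
\be
10j+6M=16\cE-6M_0+4X_\eta-17N-14\Gamma .
\ee
Using (\ref{XG}) and $6+6/\kappa\le8$ we arrive at the basic inequality
\be
16\cE-8M_0+\cX\le\cC, \label{basic}
\ee
where
\begin{align}
\cX&=9X_F+15X_\Psi+(4+18k^2)X_\eta+10\kappa X_G,\nn\\
\cC&=4\sqrt3\|F\|_3^3+34T+22T_0+6L+(17+9k^2)N+14\Gamma .
\end{align}

To estimate $T$ and $T_0$ consider a point where $\Psi\ne0$, and rotate the
space axes so that the matrix $\la\Psi_m,\Psi_n\ra$ is diagonal. Then
$\Psi_m=p_me_m$ (no sum) with orthonormal $e_m$ and $p_1\ge p_2\ge p_3\ge0$.
The vectors $I_ae_n$ are an orthonormal basis of the complement of $e_n$, so
$\sum_a\la e_m,I_ae_n\ra^2=1$ for $m\ne n$. Since $I_0$ is an antisymmetric
orthogonal $4\times4$ matrix, one also has $\sum_{m<n}\la e_m,I_0e_n\ra^2=1$.
Put $p_1^2+p_2^2=2\zeta|\Psi|^2$. Then
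\begin{align}
|\Theta^0|&\le p_1p_2\le\zeta|\Psi|^2,\nn\\
\Theta^a_m\Theta^a_m&=p_1^2p_2^2+p_3^2(p_1^2+p_2^2)
\le\Big[\tfrac13-3\big(\zeta-\tfrac13\big)^2\Big]|\Psi|^4 .
\end{align}
We write $\zeta=\frac13+(\zeta-\frac13)$ and apply the Cauchy-Schwarz inequality:
\be
34F^a_m\Theta^a_m+22G_m\Theta^0_m\le|\Psi|^2
\Big[\tfrac1{\sqrt3}\big(34^2|F|^2+\tfrac{22^2}{3}|G|^2\big)^{1/2}
+\tfrac{22}{3}|G|\Big].
\ee
As $22^2/3<34^2/7$, the H\"older inequality and the triangle inequality in
$L^{3/2}$ yield
\begin{align}
34T+22T_0&\le\|\Psi\|_3^2\Big[\tfrac{34}{\sqrt3}
\big(\|F\|_3^2+\tfrac17\|G\|_3^2\big)^{1/2}+\tfrac{22}{3}\|G\|_3\Big],\nn\\
L&\le\|\eta\|_3\|F\|_3^2,\qquad N\le\|\eta\|_3\|\Psi\|_3^2 . \label{holder}
\end{align}
Thus $\cC$ is controlled by the $L^3$ norms of the fields.

\subsection{Interpolation inequality}

We show that every real function with $f,\nabla f\in L^2(\mathbb R^3)$ satisfies
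\be
\|f\|_3^6\le\frac1{32}\,\|\nabla f\|^3\,\|f\|^3 . \label{GN}
\ee
We use the following theorem of Del Pino and Dolbeault \cite{DD}. For $1<p\le3$
the best constant in the inequality
$\|f\|_{2p}\le K\|\nabla f\|^\theta\|f\|_{p+1}^{1-\theta}$ on $\mathbb R^3$,
where $\theta=3(p-1)/[p(5-p)]$, is attained at $f=(1+r^2)^{-1/(p-1)}$.
With $p=1+1/n$ and $S_q=\int|f|^q$ this inequality reads
\be
(S_{2+2/n})^{4n-1}\le\Lambda_n\|\nabla f\|^6\,(S_{2+1/n})^{4n-2}. \label{DDn}
\ee
For integer $n$ the extremal function $(1+r^2)^{-n}$ has
\be
S_{2+1/n}=U_n\equiv\frac{2\pi^2}{(4n-1)\,2^{4n}}\binom{4n}{2n},\qquad
S_{2+2/n}=\frac{4n-1}{4n+2}\,U_n,\qquad
\|\nabla f\|^2=\frac{6n^2}{2n+1}\,U_n .
\ee
Therefore
\be
\Lambda_n=\Big(\frac{4n-1}{4n+2}\Big)^{4n-1}
\Big(\frac{2n+1}{6n^2}\Big)^3\,U_n^{-2},
\ee
and in particular
\be
\ln\Lambda_2<-6.682,\quad\ln\Lambda_4<-7.129,\quad
\ln\Lambda_8<-7.380,\quad\ln\Lambda_{16}<-7.512 .
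\ee
Inequality (\ref{GN}) is invariant under rescaling of $f$ and of $x$, so we may
assume $\|f\|=\|\nabla f\|=1$. For $y_n=\ln S_{2+2/n}$ Eq.~(\ref{DDn}) becomes
$(4n-1)y_n\le\ln\Lambda_n+(4n-2)y_{2n}$. We apply it for $n=2,4,8,16$ and close
the chain by the Cauchy-Schwarz inequality $y_{32}\le y_{16}/2$. This gives
\be
2y_2\le\tfrac27\ln\Lambda_2+\tfrac4{35}\ln\Lambda_4+\tfrac8{155}\ln\Lambda_8
+\tfrac3{62}\ln\Lambda_{16}<-3.468 .
\ee
Since $2y_2=\ln\|f\|_3^6$ and $\ln32<3.466$, (\ref{GN}) follows.

\subsection{Value of the gap}

By (\ref{virial}) the quantity $\cE'=\cE-M_0/4$ is a sum of non-negative terms,
\be
\cE'=\tfrac25\|F\|^2+\tfrac35\|\Psi\|^2+\tfrac45k^2\|\eta\|^2
+\tfrac3{20}\kappa\|G\|^2 .
\ee
For each field we take the geometric mean of its coefficients in $\cX$ and
$\cE'$:
\be
w_F=\sqrt{18/5},\qquad w_\Psi=3,\qquad
w_\eta=\sqrt{\tfrac45k^2(4+18k^2)},\qquad w_G=\kappa\sqrt{3/2}.
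\ee
Put $w=w_G-w_F/7>0$ and define non-negative numbers $\alpha,\beta,\gamma$ by
\be
\alpha^2=w_F\big(\|F\|_3^2+\tfrac17\|G\|_3^2\big),\qquad
\beta^2=3\|\Psi\|_3^2,\qquad
\gamma^2=w_\eta\|\eta\|_3^2+w\|G\|_3^2 .
\ee
Applying (\ref{GN}) to $|F|,|\Psi|,\eta,|G|$, and then the Cauchy-Schwarz
inequality to the sum of the four terms, we find
\be
\alpha^2+\beta^2+\gamma^2\le32^{-1/3}\sqrt{\cX\cE'} . \label{sphere}
\ee
On the other hand, (\ref{holder}) implies
\be
\cC\le c_1\alpha^3+c_2\alpha\beta^2+c_3\beta^2\gamma
+c_4\alpha^2\gamma+c_5\gamma^3, \label{cubic}
\ee
where
\be
c_1=\frac{4\sqrt3}{w_F^{3/2}},\quad
c_2=\frac{34}{3\sqrt{3w_F}},\quad
c_3=\frac13\Big[\frac{(17+9k^2)^2}{w_\eta}+\frac{(22/3)^2}{w}\Big]^{1/2},\quad
c_4=\frac{6}{w_F\sqrt{w_\eta}},\quad
c_5=\frac{14k^2}{w_\eta^{3/2}} .
\ee
In the range (\ref{range}) the derivative $d\ln w_\eta/d\ln k^2$ lies between
$2/3$ and $1$, and $18k^2>17+9k^2$. So $c_4$ and $c_5$ decrease with $k^2$,
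while $c_3$ increases with $k^2$ and decreases with $\kappa$. It is enough to
evaluate $c_4,c_5$ at $k^2=2.3$, where $w_\eta^2=83.536$, and $c_3$ at
$k^2=2.5$, $\kappa=3.3$, where $w_\eta^2=98$ and $w>3.77$. We obtain
\be
c_1<2.651,\quad c_2<4.751,\quad c_3<4.371,\quad c_4<1.047,\quad c_5<1.166 .
\ee

Replace the coefficients in (\ref{cubic}) by these upper bounds, and let $d$ be
the maximum of the resulting cubic form over non-negative $\alpha,\beta,\gamma$
with $\alpha^2+\beta^2+\gamma^2=1$. After elimination of $\beta^2$ the form
equals $\ell-q$, with
\be
\ell=4.751\alpha+4.371\gamma,\qquad
q=2.1\alpha^3+3.324\alpha^2\gamma+4.751\alpha\gamma^2+3.205\gamma^3 .
\ee
Expanding $\ell^3$ and rounding each coefficient of the difference down one
finds
\begin{align}
62.58\,q-\ell^3&\ge24\alpha^3-88\alpha^2\gamma+25\alpha\gamma^2+117\gamma^3\nn\\
&=13\gamma(3\gamma-1.3\alpha)^2
+\alpha\big(24\alpha^2-109.97\alpha\gamma+126.4\gamma^2\big)\ge0 .
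\end{align}
The last bracket is non-negative because $110^2<4\cdot24\cdot126.4$. Hence $d$
does not exceed the maximum of $\ell-\ell^3/62.58$ over $\ell\ge0$, that is,
\be
d^2\le\frac{4}{27}\cdot62.58 . \label{dbound}
\ee

From (\ref{basic}), (\ref{sphere}) and (\ref{cubic}) we now have
\be
16\cE-8M_0\le\frac{d}{\sqrt{32}}\,(\cX\cE')^{3/4}-\cX
\le\frac{27}{256}\,\frac{d^4}{32^2}\,\cE'^{\,3},
\ee
where the last expression is the maximum over all $\cX\ge0$. For $\cE>0$ put
$t=M_0/\cE$. The inequality becomes
\be
16\Big(1-\frac t2\Big)\le\frac{27\,d^4}{2^{18}}\,\cE^2\Big(1-\frac t4\Big)^3 .
\ee
By (\ref{virial}) one has $0\le t\le3/2$. On this interval
$(1-t/4)^3\le1-t/2$, since the left hand side is convex and the inequality holds
at both ends. Dividing by $1-t/2>0$ and using (\ref{dbound}) we obtain
\be
\cE\ge\frac{2048}{3\sqrt3\,d^2}\ge\frac{1536\sqrt3}{62.58}>42.5 .
\ee
This completes the proof of (\ref{main}).

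In physical units the bound is $E>8.01$ TeV. Ref.~\cite{BPZZ} uses the slightly
larger unit $m_W/g^2=195$ GeV. Its two configurations have $\cE\simeq7.0$ and
$\cE\simeq5.0$, so any non-trivial solution is more than six times heavier than
either of them. The estimate of 4--5 TeV in the theory with $g'=0$ \cite{PZZ}
also lies below the bound for the physical Higgs mass. For comparison, the
sphaleron energy computed in \cite{HKMR} is $1.89873\times4\pi v/g$, or
$\cE=47.72$, at couplings which belong to the range (\ref{range}). The constant
in (\ref{main}) is $89\%$ of this value.

Our argument does not show that the sphaleron is the lightest solution, and the
interval $42.5<\cE<47.72$ remains open. The bound concerns regular classical
fields with vanishing electric potentials. It does not apply to stationary
solutions with electric fields, such as spinning sphalerons \cite{RV} or
electroweak balls \cite{balls}, or to quantum bound states.

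In conclusion, the bosonic Weinberg-Salam equations have no regular static
magnetic solution with energy between zero and 8 TeV, whatever its symmetry,
flux or stability. The azimuthal flux sets no energy scale, and the lowest
energy of a non-trivial solution of this kind is at most $11\%$ below that of
the sphaleron.

\end{document}
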